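\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{propn}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\h}{\mathbf H}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\mathrm t}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Strongly singular Radon transforms]
{Strongly singular Radon transforms on the Heisenberg group and arbitrary smooth phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{44A12, 42B20, 43A80}
\keywords{Strongly singular integrals, Radon transforms, degenerate oscillatory integrals}

\begin{abstract}
We characterise the smooth phases for which strongly singular Radon transforms on $\h^n$ are bounded on $L^2$ in the range $\alpha\le(n-1/6)\beta$, answering a question of Laghi and Lyall. For convolution operators whose phase has nonvanishing rotational curvature and is otherwise arbitrary, the best possible range is shown to be $\alpha\le(n+1)\beta/2$ if $n\ge2$, and $\alpha\le11\beta/14$ if $n=1$. We also find the exact range for diagonal quadratic phases, which for $n\geq2$ corrects one case of the theorem of Laghi and Lyall.
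\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

A strongly singular Radon transform integrates a function along a family of submanifolds, against a kernel whose excessive size is compensated by rapid oscillation. In this article the submanifolds are graphs in the Heisenberg group $\h^n$, and we ask how the permissible size of the kernel depends on the graph.

\subsection{Formulation of the problem and the optimal class of phases}

We realise $\h^n$ as $\R^{2n}\times\R$ with the product
\[(x,t)\cdot(y,s)=(x+y,\,s+t-2x^\Tr Jy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\]
and consider, for $\alpha\ge0$ and $\beta>0$, the operators
\begin{equation}\label{op}
Tf(x,t)=\int_{\R^{2n}}e^{i|x-y|^{-\beta}}a(x,y)\,f\bigl(y,\,t+2x^\Tr Jy-\phi(x,y)\bigr)\,dy .
\end{equation}
The amplitude is supported where $|x-y|\le1/2$ and satisfies, off the diagonal,
\[|D^\mu_{x,y}a(x,y)|\le C_\mu|x-y|^{-2n-\alpha-|\mu|}.\]
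We call it \emph{elliptic} if also $|a(x,y)|\ge c|x-y|^{-2n-\alpha}$ for small $|x-y|$. All necessary conditions below refer to elliptic amplitudes.\footnote{\ In positive results, the dyadic series for $T$ in \S\ref{decomp} converges strongly on $L^2$. In negative results, no bounded operator has the kernel of (\ref{op}) in the region $x\neq y$.}

The Calder\'on--Zygmund prototype of (\ref{op}) is due to Geller and Stein \cite{GeSt}. Lyall \cite{Ly} treated radial strongly singular kernels by the group Fourier transform and found the range $\alpha\le(n-1/6)\beta$. Laghi and Lyall \cite{LL} explained this exponent in terms of fold singularities. Their main theorem asserts the same range in two cases:
\begin{itemize}
\item[(i)] $|D^\mu_{x,y}\phi(x,y)|\le C_\mu|x-y|^{\kappa-|\mu|}$ for some $\kappa>2$ and all $\mu$;
\item[(ii)] $\phi(x,y)=\vp(x-y)$ with $\vp$ smooth and $\nabla^2\vp(0)=4B$, where $B$ is diagonal with entries $b_1,\dots,b_n,b_1,\dots,b_n$.
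\end{itemize}
They ask in \cite[\S6]{LL} for the optimal class of smooth phases.

We allow every real phase $\phi=\phi_0+\phi_1$ in which $\phi_1$ satisfies (i), $\phi_0$ is smooth, and $(\phi_0)_{xy}$ is bounded with all its derivatives on $|x-y|<1$. Let $\cA$ be the closure of the set of matrices
\[A(x)=2J-(\phi_0)_{xy}(x,x),\qquad x\in\R^{2n}.\]
Their determinants measure the rotational curvature on the diagonal. Throughout, $\theta=1/(\beta+2)$.

\begin{defn}
A real $2n\times2n$ matrix $A$ is \emph{admissible} if it has no real eigenvalue and
\begin{equation}\label{adm}
u\cdot Ru=\theta\quad\Longrightarrow\quad|Ru|^2+2\,u\cdot R^2u<\theta+2\theta^2
\end{equation}
whenever $|u|=1$, $t\in\R$, and $R$ is $(I+tA)^{-1}$ or its transpose.
\end{defn}

\begin{thm}\label{t1}
Suppose that $0\notin\cA$. If every matrix in $\cA$ is admissible, then $T$ is bounded on $L^2(\h^n)$ for $\alpha\le(n-1/6)\beta$. Conversely, if $T$ is bounded, then $\alpha\le(n-1/6)\beta$, and equality forces every matrix in $\cA$ to be admissible.
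\end{thm}

The hypothesis $0\notin\cA$ says only that $\phi$ does not cancel the twist completely, and it always holds for convolution phases. The matrices $2J+bI$ are admissible, since $R=\theta I+yJ$ makes the left side of the inequality in (\ref{adm}) equal to $3\theta^2-y^2$. Admissibility is an open condition, so the theorem contains case (i), case (ii) with scalar $B$, and an open class of variable phases.

On the other hand, for $n\ge2$ there are diagonal $B$ for which $2J+4B$ is not admissible. Thus \emph{case (ii) of the theorem in \cite{LL} is false as stated}. The determinant there is computed by means of a rotation, which for nonscalar $B$ cannot in general be chosen to commute with $J+2B$.

\subsection{Convolution operators outside the optimal class}

Let $\phi(x,y)=\vp(x-y)$ with $\vp$ smooth. Then $\cA$ consists of the single matrix $A=2J+\nabla^2\vp(0)$, whose rank is at least $n$. When $n=1$, let $m$ be the largest integer for which there are $s\ne0$ and a regular curve $z(r)$ in $\R^{2}\setminus\{0\}$ with
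\begin{equation}\label{contact}
\bigl(|z(r)|^{-\beta-2}I+sA\bigr)z(r)=\text{const}+O(r^m).
\end{equation}

\begin{thm}\label{t2}
Let $\phi(x,y)=\vp(x-y)$ with $\vp$ smooth.
\begin{itemize}
\item[(a)] If $n\ge2$ and $\rank A>n$, then $T$ is bounded on $L^2(\h^n)$ for $\alpha\le(n+1)\beta/2$. This condition is necessary for a certain quadratic $\vp$ with $\det A\ne0$.
\item[(b)] If $n=1$ and $\det A\ne0$, then $m$ is $2$, $3$ or $4$, and $T$ is bounded for
\[\alpha\le\tfrac56\beta,\qquad\alpha\le\tfrac45\beta,\qquad\alpha\le\tfrac{11}{14}\beta\]
respectively. The condition is necessary if $m\le3$ or if $\vp$ is quadratic. For every $\beta$ the value $m=4$ occurs.
\item[(c)] With no hypothesis on $A$, the operator $T$ is bounded for $\alpha\le(2n+1)\beta/4$. If $n=1$, then for every $\beta$ there is a polynomial $\vp$ for which $\alpha\le\frac34\beta+1$ is necessary.
\end{itemize}
\end{thm}

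In particular $3/4$ is the best constant on $\h^1$ that serves for all smooth $\vp$ and all $\beta$. For the quadratic phases in (ii) we can give the exact range in every dimension.

\begin{thm}\label{t3}
Let $\vp(z)=2z^\Tr Bz$ with $B$ as in (ii), and let $\ell$ be the largest order of a zero $q\ne0$ of any of the functions
\[F_c(q)=|q|^{-2\theta}-\sum_{l=1}^n\frac{c_l}{(q+2b_l)^2+1},\qquad c_1,\dots,c_n\ge0.\]
Then $T$ is bounded on $L^2(\h^n)$ if and only if $\alpha\le\bigl(n-\frac12+\frac1{\ell+1}\bigr)\beta$. One has $2\le\ell\le2n$, and for all $n$ and $\beta$ there is a $B$ with $\ell=2n$.
\end{thm}

Singularities worse than folds were also met by Choi \cite{Ch}, for strongly singular kernels on $\h^n$ that are not carried by a hypersurface.

\section{Oscillatory integral operator estimates}

Let $T_\lm[\Phi,\chi]$ be the operator on $L^2$ with kernel $e^{i\lm\Phi(x,y)}\chi(x,y)$. We write $\Phi\equiv\Phi'$ when the difference has the form $f(x)+g(y)$, which does not affect the norm. If the kernel is supported where $|x-y|\le C$, the norm is comparable to the supremum of the norms of its smooth localisations to unit cubes. By Fourier series, multiplying such a kernel by a function with bounded derivatives increases the norm by at most a bounded factor.

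An estimate at a point $P$ is \emph{stable} if it holds uniformly for amplitudes supported near $P$ and for small $C^\infty$ perturbations of the phase, both ranging over bounded subsets of $C^\infty$. We call $P$ a \emph{two-sided fold} if $\Ker\Phi_{xy}(P)$ and $\Ker\Phi_{xy}(P)^\Tr$ are lines, spanned by $v$ and $v'$, and $\Phi_{xyy}(v',v,v)$ and $\Phi_{xxy}(v',v',v)$ are nonzero at $P$.

\begin{propn}[\cite{Ho}; \cite{MT,PaSo}]\label{std}
Let $\Phi$ be a phase on $\R^d\times\R^d$. The estimate $\|T_\lm[\Phi,\chi]\|\lesssim\lm^{-\sigma}$ holds stably at $P$ with $\sigma=k/2$ if $\rank\Phi_{xy}(P)\ge k$, and with $\sigma=d/2-1/6$ if $P$ is a two-sided fold.
\end{propn}

We need a converse to the second statement.

\begin{lem}\label{blow}
Let $\Phi_j\to\Phi$ in $C^\infty$ near $P$, let $\lm_j\to\infty$, and let $\chi=1$ near $P$. Put $N_j=\lm_j^{d/2-1/6}\|T_{\lm_j}[\Phi_j,\chi]\|$. If $\det\Phi_{xy}$ takes both signs in every neighbourhood of $P$, then $\liminf N_j>0$. If moreover $N_j$ is bounded, then $P$ is a two-sided fold.
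\end{lem}
\begin{proof}
There are zeros $P_j\to P$ of $\det(\Phi_j)_{xy}$. Choose orthonormal coordinates in $x$ and in $y$, centred at $P_j$, in which $(\Phi_j)_{xy}(P_j)$ is diagonal with last entry zero. Along a subsequence realising $\liminf N_j$, the frames converge. Dilate the first $d-1$ coordinates by $\lm_j^{-1/2}$ and the last by $\lm_j^{-1/3}$. The resulting operators have norm $N_j$, and up to $\equiv$ their phases converge locally uniformly to
\[\sum_{l<d}\mu_lx_ly_l+c_1x_d^2y_d+c_2x_dy_d^2,\]
where the coefficients are Taylor coefficients of $\Phi$ at $P$. The operator with this phase and amplitude $1$ therefore has norm at most $\liminf N_j$. It is a tensor product of nonzero operators. If it is bounded, then all $\mu_l\ne0$, and testing on rectangles with sides $L$ and $L^{-2}$, $L\to0$, shows that $c_1c_2\ne0$.
\end{proof}

The next estimate is a case of a theorem of Comech \cite{Co}. We include a proof because we need its stability.

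\begin{lem}\label{oned}
Let $S$ be a phase on $\R\times\R$ with $S_{xy}(0)=0\ne S_{xyy}(0)$, and let $k<\infty$ be the least positive integer with $\p_x^k\p_yS(0)\ne0$. Then $\|T_\lm[S,\chi]\|\lesssim\lm^{-k/(4k-2)}$ stably at $0$. If $|\chi(0)|\gtrsim1$, the reverse inequality holds for large $\lm$, and it is stable if $k\le3$.
\end{lem}
\begin{proof}
For $S$ and its perturbations, $S_{xy}$ is a nonvanishing multiple of $y-g(x)$, where $|g^{(k-1)}|\approx1$. Put $\delta=\lm^{-1/(2k-1)}$. Decompose smoothly into the regions $|y-g(x)|\approx\eta$, for dyadic $\eta>\delta^{k-1}$, and a last region $|y-g(x)|\lesssim\eta=\delta^{k-1}$. Next localise $y$ to intervals $I'$ of length $\eta$. Then $x$ lies in $\{\operatorname{dist}(g(x),I')\lesssim\eta\}$, which consists of $O(1)$ intervals $I$ with $|I|\lesssim\eta^{1/(k-1)}$. For fixed $\eta$ both families of intervals have bounded overlap, so it suffices to treat one rectangle $I\times I'$.

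In the last region the Hilbert--Schmidt norm is $O(\delta^{k/2})$. In the others, interpolation between the bounds for $g$ and $g^{(k-1)}$ gives $|g^{(l)}|\lesssim\eta|I|^{-l}$ on $I$ for all $l\geq1$. Rescaling to the unit square and applying Proposition \ref{std} gives $(\lm\eta)^{-1/2}$. These bounds sum to $O(\delta^{k/2})$.

For the lower bound, test on a rectangle with sides $c\delta$ and $c\delta^{k-1}$, centred at a point of the curve where $g'=\dots=g^{(k-2)}=0$. On it $\lm S\equiv O(c^2)$. Such a point survives perturbation if $k\le3$.
\end{proof}

The last lemma combines a $TT^*$ argument of Greenleaf and Seeger \cite{GS} with a theorem of Stein and Street \cite{SS}. The latter states that if $\gamma_t(X)$ is real analytic and $\gamma_0(X)=X$, then $f\mapsto\zeta(X)\int f(\gamma_t(X))k(t)\,dt$ is bounded on $L^2$ for all cutoffs $\zeta$ and Calder\'on--Zygmund kernels $k$ with sufficiently small supports.

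\begin{lem}\label{definite}
Let $S(x,y;p)$ be real analytic near $0$, where $x\in\R$, $y\in\R^2$ and $p$ is a vector of parameters. If $S_{xy}(0)=0$ and the matrix $S_{xyy}(0)$ is definite, then $\|T_\lm[S,\chi]\|\lesssim\lm^{-1/2}$ uniformly for small $p$ and for $\chi$ supported near $0$ and bounded in $C^\infty$.
\end{lem}
\begin{proof}
Write $S(x,y)-S(x-t,y)=tF(x,t,y)$. As a function of $y$, $F$ has a unique critical point near $0$, with definite Hessian and analytic critical value $F_*(x,t;p)$. By stationary phase, the kernel of $T_\lm T_\lm^*$ at $(x,x-t)$ is
\[\lm^{-1}c(x)\,e^{i\lm tF_*}k_\lm(t)+O\bigl(\lm^{-1}+(1+\lm|t|)^{-2}\bigr).\]
Here $c$ is bounded and $k_\lm$ is a smooth odd truncation of $1/t$ to $\lm^{-1}\lesssim|t|\ll1$. We obtain $1/t$, and not $1/|t|$, because the signature is $\pm2$. The error has norm $O(\lm^{-1})$ by Schur's test.

Apply the theorem of Stein and Street to $\gamma_t(x,p,v)=(x-t,p,v+tF_*(x,t;p))$, $v\in\R$. The bound is uniform over the kernels $k_\lm$, by the closed graph theorem applied to bounded combinations of the dyadic pieces of $1/t$. Translation invariance removes the cutoff in $v$. Plancherel's theorem in $v$, with continuity in $p$ and the frequency, shows that the kernels $e^{i\lm tF_*}k_\lm(t)$ define uniformly bounded operators.
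\end{proof}

\section{Decomposition of the operator}\label{decomp}

Write $T=\sum_{j\ge0}T_j$, with $T_j$ smoothly localised to $|x-y|\approx2^{-j}$. A Fourier transform in the central variable gives operators $T_{j,\tau}$ on $L^2(\R^{2n})$. Put
\[\psi(z)=\beta^{-1}|z|^{-\beta},\qquad\ve=2^{-j},\qquad\lm=\beta2^{j\beta},\qquad s=\ve^2\tau/\lm .\]
After rescaling, $\|T_{j,\tau}\|=2^{j\alpha}\|T_\lm[\Phi_{j,s},a_j]\|$, where
\[\Phi_{j,s}=\psi(x-y)+s\Theta_j(x,y),\qquad\Theta_j=2x^\Tr Jy-\ve^{-2}\phi(\ve x,\ve y),\]
and the $a_j$ are supported where $|x-y|\approx1$ and have uniformly bounded derivatives. Our hypotheses on $\phi$ give
\begin{equation}\label{freeze}
\Theta_j(2^jx_0+x,2^jx_0+y)\equiv x^\Tr A(x_0)y+o(1)\qquad(j\to\infty)
\end{equation}
in $C^\infty$ on compact sets off the diagonal, uniformly in $x_0$.

\begin{propn}[Key reduction]\label{key}
{\rm(a)} Let $0<\sigma<n$. Suppose that, for large $j$,
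\begin{align}
\|T_\lm[\Phi_{j,s},a_j]\|&\lesssim\lm^{-\sigma}&&\text{for $s$ in any fixed compact subset of $\R\setminus\{0\}$},\label{mid}\\
\|T_\lm[\Phi_{j,s},a_j]\|&\lesssim\lm^{-\sigma}|s|^{-1/4}&&\text{for large $|s|$}.\label{large}
\end{align}
Then $T$ is bounded for $\alpha\le\sigma\beta$. Estimate (\ref{large}) holds if every matrix in $\cA$ has rank at least $2\sigma$.

{\rm(b)} Let $a$ be elliptic and $T$ bounded. If $\chi$ has bounded derivatives and is supported where $|x-y|\approx1$, then $\|T_\lm[\Phi_{j,s},\chi]\|\lesssim2^{-j\alpha}$ for large $j$, uniformly in $s$.
\end{propn}
\begin{proof}
(a) The Hessian of $\psi$ is invertible, so for small $|s|$ Proposition \ref{std} gives the bound $\lm^{-n}$. For fixed $\tau$ the numbers $s$ form a geometric progression in $j$, and only $O(1)$ of them are neither small nor large. Hence $\sup_\tau\sum_j\|T_{j,\tau}\|<\infty$, and Plancherel's theorem applies. For the last assertion use (\ref{freeze}) and Proposition \ref{std}, with phase $\Theta_j+\psi/s$ and parameter $\lm|s|$.

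(b) Test $T$ on $f(x)e^{i\tau t}\zeta(t/L)$ and $g(x)e^{i\tau t}\zeta(t/L)$, where $\zeta$ is a bump function and $f,g$ have disjoint compact supports, and let $L\to\infty$. This shows that every localisation of $\sum_jT_{j,\tau}$ to a product of disjoint cubes has norm $O(1)$. Now rescale, and multiply the kernel by the quotient of $\chi$ and the rescaled amplitude.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By (\ref{freeze}) the relevant phases are $\Phi=\psi(x-y)+sx^\Tr Ay$ with $A\in\cA$. With $z=x-y$, $u=z/|z|$ and $t=s|z|^{\beta+2}$ we have
\[\Phi_{xy}=|z|^{-\beta-2}M(t,u),\qquad M(t,u)=I+tA-\theta^{-1}uu^\Tr .\]
The third derivative of $\psi$ at $z$ is a positive multiple of the symmetric form
\begin{multline*}
C(v_1,v_2,v_3)=(u\cdot v_1)(v_2\cdot v_3)+(u\cdot v_2)(v_1\cdot v_3)+(u\cdot v_3)(v_1\cdot v_2)\\
-(\beta+4)(u\cdot v_1)(u\cdot v_2)(u\cdot v_3).
\end{multline*}
Thus a point of corank one is a two-sided fold exactly when $C(v',v,v)$ and $C(v',v',v)$ are nonzero, where $v$ spans $\Ker M$ and $v'$ spans $\Ker M^\Tr$.

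For arbitrary vectors $v,v'$, direct computation gives
\begin{equation}\label{C1}
C(v',v,v)=(u\cdot v')|v|^2\qquad\text{if }v\perp u,
\end{equation}
while for $v=u+p$, $v'=u+p'$ and $p,p',w\perp u$,
\begin{equation}\label{C2}
C(v',v,v)=|p|^2+2p\cdot p'-\beta-1,\qquad C(v',v,w)=(p+p')\cdot w .
\end{equation}
The first expression in (\ref{C2}) is negative when $p+p'=0$. Consequently
\begin{equation}\label{C3}
C(v',v,\cdot)\ne0\quad\text{if $v,v'$ are nonzero and not both orthogonal to $u$.}
\end{equation}

Let $\Delta=\det M$. Where $R=R_t=(I+tA)^{-1}$ exists,
\begin{equation}\label{det}
\Delta(t,u)=\det(I+tA)\,\bigl(1-\theta^{-1}u\cdot Ru\bigr).
\end{equation}
At a zero of (\ref{det}) the corank is one, with $v=Ru/\theta=u+p$ and $v'=R^\Tr u/\theta=u+p'$, and
\[G:=\theta^2C(v',v,v)=|Ru|^2+2\,u\cdot R^2u-\theta-2\theta^2 .\]
So (\ref{adm}) says that $G<0$, for both $A$ and $A^\Tr$. For admissible $A$ all singular points are therefore two-sided folds. Proposition \ref{std} and compactness give (\ref{mid}) with $\sigma=n-1/6$, and the first half of the theorem follows from Proposition \ref{key}.

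For the converse we must find bad points that no perturbation can remove. Let $\Sigma$ be the set of points of $\R\times S^{2n-1}$ in every neighbourhood of which $\Delta$ takes both signs. Since $\Delta$ is analytic and not identically zero, it has a single weak sign near any connected set that misses $\Sigma$.

\begin{lem}\label{alg}
If $A\ne0$ and every point of $\Sigma$ is a two-sided fold, then $A$ is admissible.
\end{lem}
\begin{proof}
The hypothesis is symmetric in $A$ and $A^\Tr$. Let $I_0$ be the largest interval about $0$ on which $I+tA$ is invertible.

\emph{Step 1: $G<0$ at all zeros of $\Delta$ with $t\in I_0$.} The set of $t\in I_0$ that carry a zero with $G\ge0$ is closed in $I_0$ and omits $0$. At such a zero $p+p'\ne0$, by (\ref{C2}). Now $\theta(p+p')$ is the spherical gradient of $u\cdot Ru$. Hence the zero lies in $\Sigma$, so $G>0$, and it continues to all nearby $t$ by the implicit function theorem. The set is thus also open, and so it is empty.

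\emph{Step 2: $A$ has no nonzero real eigenvalue.} Otherwise choose $t_0$ of least modulus such that $(I+t_0A)e=0$ for a unit vector $e$.

Suppose that $(t_0,u)\in\Sigma$, with kernel vectors $v,v'$. From $Me=-\theta^{-1}(u\cdot e)u$ we get $(u\cdot e)(u\cdot v')=0$, and if $u\cdot e=0$ then $v$ is parallel to $e$. So one of $v,v'$ is orthogonal to $u$, and the fold condition forbids that both are. Say $u\cdot v=0\ne u\cdot v'$. The derivative of $\Delta$ along the sphere in the direction $v$ is a nonzero multiple of $(u\cdot v')|v|^2$. Hence there are zeros $(t,u_t)\to(t_0,u)$ with $t\in I_0$. Their kernels converge, so $|p|\to\infty$ while $p'$ stays bounded. By (\ref{C2}) this contradicts Step 1.

Therefore $\Delta$ has one weak sign near $\{t_0\}\times S^{2n-1}$. For $u=e$ the second factor in (\ref{det}) is $1-\theta^{-1}(1-t/t_0)^{-1}$, which changes sign at $t_0$. So $\det(I+tA)$ changes sign too, and the eigenvalue $-1/t_0$ has odd multiplicity. As the dimension is even, there is another real eigenvalue $\rho$, and $0<1+t_0\rho\le2$. At a unit eigenvector for $\rho$, the second factor is $1-\theta^{-1}(1+t\rho)^{-1}$, which is negative near $t_0$. Hence $\Delta$ changes sign there, a contradiction.

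\emph{Step 3: $A$ is invertible.} We now have $I_0=\R$. If $0$ is an eigenvalue that is not semisimple, there are orthonormal $e_1,e_2$ with $Ae_1=0$ and $Ae_2=\kappa e_1\ne0$. On their span $R=I-tA$ and $R^2=2R-I$. Take $u=e_1\sin\omega+e_2\cos\omega$ and $t\kappa\sin\omega\cos\omega=1-\theta$. Then $u\cdot Ru=\theta$ and $G\to+\infty$ as $\omega\to0$.

If $0$ is a semisimple eigenvalue, then $R_t$ tends as $t\to\infty$ to a projection $P\ne0,I$. Since $u\cdot Pu$ takes the values $0$ and $1$, there are zeros $(t,u_t)$ for all large $t$. Along a subsequence $u_t\to u$ and $G\to|Pu|^2+\theta-2\theta^2>0$. Both cases contradict Step 1.
\end{proof}

Note that $\Sigma\ne\emptyset$ if $A\ne0$. Otherwise $A$ would be admissible, so $R_t\to0$ as $t\to\infty$, and (\ref{det}) would take both signs.

Now let $T$ be bounded, $A\in\cA$ and $(t,u)\in\Sigma$. Choose $x_j$ with $A(x_j)\to A$, and take $s=t$. By (\ref{freeze}), translates of $\Phi_{j,s}$ converge, up to $\equiv$, to $\Phi$ near $(u,0)$. Proposition \ref{key}(b) gives $N_j\lesssim2^{j((n-1/6)\beta-\alpha)}$ in Lemma \ref{blow}. Hence $\alpha\le(n-1/6)\beta$, and in the case of equality $(t,u)$ is a two-sided fold. Lemma \ref{alg} completes the proof. \qed

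\section{Further reductions for convolution operators}\label{red}

We first limit the order of contact in (\ref{contact}).

\begin{lem}\label{stieltjes}
{\rm(a)} Let $Q\ne0$ be a polynomial of degree at most $N$ that is nonnegative on $\R$, and let $\deg P<N$. Then every positive zero of $Q(q)q^{-2\theta}-P(q)$ has order at most $N$.

{\rm(b)} If a curve in $\R^{2n}$ with $z(0)\cdot z'(0)\ne0$ satisfies (\ref{contact}) for some real matrix $A$, then $m\le4n$.
\end{lem}
\begin{proof}
(a) Since $0<2\theta<1$, we have $q^{-2\theta}=c\int_0^\infty t^{-2\theta}(q+t)^{-1}dt$. Also $(Q(q)-Q(-t))/(q+t)$ is a polynomial of degree less than $N$ in $q$. So the $N$th derivative of our function is
\[c(-1)^NN!\int_0^\infty\frac{Q(-t)\,t^{-2\theta}}{(q+t)^{N+1}}\,dt\ne0 .\]

(b) Use $q=|z|^{-\beta-2}$ as parameter, and let $w$ be the constant in (\ref{contact}). Then $\det(qI+sA)^2q^{-2\theta}-|\operatorname{adj}(qI+sA)w|^2$ vanishes to order at least $m$. Apply (a) with $N=4n$.
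\end{proof}

The next lemma halves the number of variables. It amounts to passing to the Schr\"odinger representation. Write $z=(z',z'')\in\R^n\times\R^n$.

\begin{lem}\label{normal}
Suppose that $\nabla\Psi$ and $\nabla^2\Psi$ are small on a ball containing the support of $\chi(z)$. Let $S(w)$ be the critical value in $z$ of $\Psi(z)-(z'-w')\cdot(z''-w'')$, regarded as a phase on $\R^n\times\R^n$. Then for every $N$
\[\bigl\|T_\mu[\Psi(x-y)+x''\cdot y',\chi(x-y)]\bigr\|=\mu^{-n/2}\|T_\mu[S,\chi_\mu]\|+O(\mu^{-N}).\]
The critical point and $w$ are related by
\begin{equation}\label{wz}
w=(z'-\Psi_{z''},\,z''-\Psi_{z'}),\qquad\nabla S(w)=\nabla\Psi(z).
\end{equation}
The amplitudes $\chi_\mu$ are bounded in $C^\infty$, are supported in the image of the support of $\chi$, and equal a nonvanishing multiple of $\chi(z)$ up to $O(\mu^{-1})$. All bounds are uniform for $\Psi$ and $\chi$ in bounded subsets of $C^\infty$.
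\end{lem}
\begin{proof}
We have $x''\cdot y'\equiv-x''\cdot(x'-y')$, so we may take the Fourier transform in $x'$. At frequency $\mu\xi$ we obtain the kernel
\[\int e^{i\mu[\Psi(z',x''-y'')-(x''+\xi)\cdot z']}\chi(z',x''-y'')\,dz'.\]
Translation in $x''$ and $y''$ shows that its norm does not depend on $\xi$, so take $\xi=0$. Compose with the unitary operator with kernel $(\mu/2\pi)^{n/2}e^{i\mu w'\cdot x''}$, and put $w''=-y''$. The kernel becomes
\[(\mu/2\pi)^{n/2}\int e^{i\mu[\Psi(z)-(z'-w')\cdot(z''-w'')]}\chi(z)\,dz .\]
Stationary phase gives the main term, with a remainder $O(\mu^{-N}(1+|w|)^{-N})$.
\end{proof}

From now on $\phi=\vp(x-y)$. Let $E$ be the sum of the terms of degrees $3$ to $L$ in the Taylor series of $\vp$. If $L$ is large and $|s|\le\lm$, the Taylor remainder can be absorbed in the amplitude. So we may assume that
\begin{equation}\label{poly}
\Phi_{j,s}\equiv\psi(z)+sx^\Tr Ay-s\ve^{-2}E(\ve z),\qquad z=x-y,
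\end{equation}
which is analytic in all variables, including $\ve$. We may also replace $a_j$ by an amplitude $\chi(z)$ supported near a given $z_0\ne0$.

Fix $s_0\ne0$, and let $M_0$ be the mixed Hessian of $\Phi=\psi(z)+s_0x^\Tr Ay$ at $z_0$. Put $K=\Ker M_0$ and $K'=\Ker M_0^\Tr$. Since $M_0-M_0^\Tr=4s_0J$ is invertible, $K\cap K'=0$, and so $\rank M_0\ge n$. The same argument shows that $\rank A\ge n$. If $\rank M_0>n$, Proposition \ref{std} gives the stable bound $\lm^{-(n+1)/2}$.

Suppose then that $\rank M_0=n$, so that $\R^{2n}=K'\oplus K$. In suitable linear coordinates $z'$ on $K'$ and $z''$ on $K$ we have $x^\Tr M_0y=x''\cdot y'$. Therefore
\[(s_0/s)\Phi_{j,s}\equiv\Psi(z;s,\ve)+x''\cdot y',\]
where $\Psi$ is analytic and $\Psi(\cdot\,;s_0,0)$ is $\psi$ minus its quadratic Taylor polynomial at $z_0$. Lemma \ref{normal} produces a factor comparable to $\lm^{-n/2}$ and a \emph{reduced phase} $S$, analytic in $(w,s,\ve)$. We rename its variables $w=(x,y)\in K'\times K$. For $(s,\ve)=(s_0,0)$ it has the following two properties.
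\begin{itemize}
\item[(P1)] $S(w)=\Psi(w)+O(|w-z_0|^4)$. Hence $S_{xy}(z_0)=0$, and the third derivative of $S$ at $z_0$ is a nonzero multiple of $C$.
\item[(P2)] Under the substitution (\ref{wz}), which is tangent to the identity at $z_0$, the maps $(x,S_x)$ and $(y,S_y)$ become $(|z|^{-\beta-2}I+s_0A)z$ and $(|z|^{-\beta-2}I+s_0A^\Tr)z$, up to invertible affine maps of the target.
\end{itemize}
For (P2), compute $\Phi_x(0,-z)$ and $\Phi_y(z,0)$ from both expressions for $\Phi$.

\section{Proof of Theorem \ref{t2}}

\subsection{Part (a)}
We prove (\ref{mid}) with $\sigma=(n+1)/2$, without any hypothesis on $A$; sufficiency then follows from Proposition \ref{key}. By \S\ref{red} and compactness, it is enough to show that each reduced operator has norm $O(\lm^{-1/2})$.

Suppose first that $u\perp K$; the case $u\perp K'$ is symmetric. There is $v'\in K'$ with $u\cdot v'\ne0$, and by (\ref{C1}) the form $C(v',\cdot,\cdot)$ is definite on $K$. Freeze all variables except the $x$ coordinate along $v'$ and two $y$ coordinates, and apply Lemma \ref{definite}.

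Now let $u$ be orthogonal to neither space. Let $N\subset K$ and $N'\subset K'$ be the kernels at $z_0$ of the differentials of $S_{xy}$ with respect to $y$ and to $x$. They consist of the vectors $v_0$ for which $C(v_0,\cdot,\cdot)$ vanishes on $K'\times K$. By (\ref{C1}), neither contains a nonzero vector orthogonal to $u$, so each has dimension at most one. If $v\in N$ and $v'\in N'$, then $C(v',v,\cdot)$ vanishes on both $K$ and $K'$, so by (\ref{C3}) one of $v,v'$ is zero. Taking adjoints if necessary, we assume that $N'=0$.

We claim that for some $c\in(0,1]$, near $z_0$ and uniformly in the parameters,
\begin{equation}\label{sections}
|\{x:|S_{xy}(x,y)|\le r\}|\lesssim r^n,\qquad|\{y:|S_{xy}(x,y)|\le r\}|\lesssim r^{n-1+c}.
\end{equation}
Only the second bound, in the case $\dim N=1$, needs proof. Choose $n-1$ entries of $S_{xy}$ with independent $y$-differentials. For the base values of $x,s,\ve$ they vanish on an analytic curve tangent to $N$. If all of $S_{xy}$ vanished on this curve, $S_x$ would be constant along it. By (P2) this would contradict Lemma \ref{stieltjes}(b), because $N$ is not orthogonal to $u$. So some entry has a nonzero derivative of finite order along the curve. Take the $n-1$ chosen entries as coordinates, and apply the one-dimensional sublevel set estimate in the remaining variable. This proves (\ref{sections}).

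Take a Whitney partition of unity into cubes whose dyadic side $r$ is comparable to a small multiple of the Lipschitz function $|S_{xy}|+\lm^{-1/3}$. On each cube either $r\approx\lm^{-1/3}$, or some entry of $S_{xy}$ has size $\approx r$ throughout. By the trivial bound in the first case, and by rescaling and Proposition \ref{std} in the second, the piece has norm $O(r^n(\lm r^3)^{-1/2})$. By (\ref{sections}), the $x$-projections of the cubes of side $r$ overlap $O(r^{c-1})$ times, and the $y$-projections $O(1)$ times. By Schur's test the total norm is
\[\lesssim\sum_{r\lesssim1}r^{(c-1)/2}\,r^n(\lm r^3)^{-1/2}=\lm^{-1/2}\sum_{r\lesssim1}r^{n-2+c/2}\lesssim\lm^{-1/2}.\]

For sharpness take $\vp=\frac12|z|^2+2\sum_lz_lz_{n+l}$. Then $A$ is unipotent, and
\[\Phi_{j,-1}\equiv\psi(x-y)+\tfrac12|x-y|^2-4\sum_lx_ly_{n+l}.\]
The radial profile of $\psi+\frac12|z|^2$ has a single, nondegenerate critical point, at $|z|=1$. Let $\chi$ be radial and equal to $1$ there. Suppose that $|y|\le1$ and $|y_{n+l}|\le c/\lm$ for all $l$. By stationary phase in the radial variable, the integral of the kernel with respect to $x$ has modulus $\gtrsim\lm^{-1/2}$. These $y$ form a set of measure $\approx\lm^{-n}$, so the norm is $\gtrsim\lm^{-(n+1)/2}$. Now apply Proposition \ref{key}(b).

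\subsection{Part (b)}
When $n=1$, every singular point is covered by the reduction in \S\ref{red}, and singular points exist because $\Sigma\neq\emptyset$. Let $k$ and $k'$ be the least positive integers with $\p_x\p_y^kS\ne0$ and $\p_x^{k'}\p_yS\ne0$ at $z_0$. By (P2) they are the largest orders of contact in (\ref{contact}) at $z_0$, for $A$ and for $A^\Tr$. These two matrices are conjugate by a reflection, so $m$ is the largest value of $k$ or $k'$ over all singular points.

The kernel vectors $v,v'$ span $\R^2$, so (\ref{C3}) gives $\min(k,k')=2$. If $k>2$, then $u\cdot v\ne0$ by (\ref{C1}), and Lemma \ref{stieltjes}(b) gives $k\le4$. The same holds for $k'$. Lemma \ref{oned} now yields (\ref{mid}) with $\sigma=\frac12+\frac m{4m-2}$, again without any hypothesis on $A$. It also yields the matching lower bound if $m\le3$ or $\vp$ is quadratic. Proposition \ref{key} gives the stated ranges.

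It remains to produce $m=4$. Take $\gamma$ slightly larger than $\theta$, and put
\[\kappa=\frac{\theta(1-\theta)}2\cdot\frac{(2-\theta)/3-\gamma}{\gamma-\theta},\qquad g=1+\gamma r+\kappa r^2-\gamma\kappa r^3,\qquad q=1+r .\]
This choice of $\kappa$ cancels the coefficient of $r^3$ in $gq^\theta$. So $gq^\theta=D(q)+O(r^4)$ with $D$ quadratic, and $D$ has no real zero because $\kappa$ is large and positive. Since $g^2=(1+\gamma r)^2+2\kappa r^2+O(r^4)$, the curve
\[z=\bigl(1+\gamma r,\sqrt{2\kappa}\,r\bigr)/D(q)\]
satisfies $|z|^{-\beta-2}=q+O(r^4)$. Its components form a basis of the proper rational functions with denominator $D$. Hence $(qI+A_0)z$ is constant for some real matrix $A_0$, and the eigenvalues of $-A_0$ are the zeros of $D$. Thus $A_0$ is invertible and not symmetric, so $A_0=s(2J+H)$ with $s\ne0$ and $H$ symmetric. For $\vp=\frac12z^\Tr Hz$ we have $m=4$.

\subsection{Part (c)}
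We already have (\ref{mid}), so it remains to prove (\ref{large}) with $\sigma=(2n+1)/4$ when $\rank A=n$. We take $s>0$, the other sign being identical. If $s\ge\lm$, the bound $(\lm s)^{-n/2}$ from Proposition \ref{std} suffices, so let $s\le\lm$.

Put $\nu=1/s$ and $\mu=\lm s$, and now let $K=\Ker A$, $K'=\Ker A^\Tr$ and $x^\Tr Ay=x''\cdot y'$. By (\ref{poly}), Lemma \ref{normal} applies with $\Psi=\nu\psi(z)-\ve^{-2}E(\ve z)$. The reduced phase $S(w;\ve,\nu)=\Psi(w)+O(\ve^2+\nu^2)$ is analytic near $\ve=\nu=0$. It suffices to show that
\begin{equation}\label{goal}
\|T_\mu[S,\chi_\mu]\|\lesssim\lm^{-1/4}s^{1/4}
\end{equation}
for amplitudes supported in a small closed ball $U$ about a given point.

By (\ref{C3}) and polarisation there are $v'\in K'$ and $v\in K$ for which $C(v',v,v)$ or $C(v',v',v)$ is nonzero; say the former. Let $x_1,y_1$ be coordinates along $v',v$, and put $h=S_{x_1y_1}$. If $\nu\ge C_0\ve$ with $C_0$ large, then $|\p_{y_1}h|\gtrsim\nu$. Freeze the other variables. By van der Corput's lemma the $TT^*$ kernel is $O((\lm|x_1-\tilde x_1|)^{-1/2})$, and (\ref{goal}) follows.

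When $\nu\le C_0\ve$ the higher terms of $\vp$ are no longer a perturbation. We claim that, for fixed $L$ and all small $\ve$,
\begin{equation}\label{sub}
V(\ve,\nu,\eta):=|\{w\in U:|h(w;\ve,\nu)|\le\eta\}|\le\ve^{-1/2}\eta/\nu\qquad(\ve^L\le\nu,\eta\le C_0\ve).
\end{equation}

We first prove an averaged version. Let $U^*=\bigcup_{1\le r\le2}rU$. At $\ve=\nu=0$ we have $\p_{y_1}^2h=0\ne\p_{y_1}\p_\nu h$ on $U^*$, so the Hessian of $h$ in $(y_1,\nu)$ is nondegenerate. The Morse lemma with parameters gives, for a fixed small $\nu_0$ and all small $\ve,\eta$,
\begin{equation}\label{avg}
\int_0^{\nu_0}|\{w\in U^*:|h(w;\ve,\nu)|\le\eta\}|\,d\nu\lesssim\eta\log(1/\eta).
\end{equation}

To remove the average we use the identity $h(rw;\ve,r^{\beta+2}\nu)=h(w;r\ve,\nu)$, which follows from the scaling of $\Psi$. Volumes of the fibres of a globally subanalytic family are definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{CLR}; in particular $V$ is definable. We use the standard properties of such structures, for which see \cite{DM}. If (\ref{sub}) fails for arbitrarily small $\ve$, then by definable choice and the monotonicity theorem it fails for \emph{all} small real $\ve>0$, along continuous increasing functions $\nu(\ve)$ and $\eta(\ve)$. Since $\nu\eta\ge\ve^{2L}$, there are arbitrarily small $\ve$ with $(\nu\eta)(2\ve)\le2^{2L+1}(\nu\eta)(\ve)$. For such $\ve$ and $1\le r\le2$, the identity gives
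\[\bigl|\{w\in U^*:|h(w;\ve,r^{\beta+2}\nu(r\ve))|\le\eta(2\ve)\}\bigr|\gtrsim\ve^{-1/2}\eta(2\ve)/\nu(\ve).\]
The values $r^{\beta+2}\nu(r\ve)$ cover $[\nu(\ve),2\nu(\ve)]$. So (\ref{avg}) yields $\ve^{-1/2}\lesssim\log(1/\ve)$, which is false. This proves (\ref{sub}).

We finish in the manner of Carbery, Christ and Wright \cite{CCW}. Take $\eta=\nu\lm^{-1/2}$. By (\ref{sub}), the part of the kernel where $|h|\le\eta$ has Hilbert--Schmidt norm $O(\ve^{-1/4}\lm^{-1/4})$. By cell decomposition, the rest of $U$ splits into $O(1)$ definable sets on which $h$ has one sign and whose $x_1$-sections are intervals. Consider one of them, and freeze all variables except $x_1,y_1$. The $y_1$-integral defining the $TT^*$ kernel splits into $O(1)$ intervals, on each of which the derivative of the phase is monotone and has modulus at least $\mu\eta|x_1-\tilde x_1|$. That kernel is therefore $O((1+\lm^{1/2}|x_1-\tilde x_1|)^{-1})$, and this part has norm $O(\lm^{-1/4}\log^{1/2}\lm)$. Since $s\gtrsim\ve^{-1}$, we obtain (\ref{goal}).

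For the example on $\h^1$ take
\[\vp=-2z_1z_2+\tfrac{\beta+2}4z_1^2z_2^2+\sum_{l=4}^Lc_lz_1^lz_2,\qquad\nu=\ve^2 .\]
Here $x^\Tr Ay=-4x_2y_1$, so $K'$ and $K$ are the coordinate axes. The function $\nu^{-1}S_{w_1w_2}$ is analytic in $(w,\ve)$, and at $\ve=0$ it equals $(\beta+2)w_1w_2(|w|^{-\beta-4}-1)$. The latter vanishes at $(1,0)$ and has a nondegenerate critical point there. This critical point persists, with a critical value analytic in $\ve$. The coefficient $c_l$ changes that value by $-lc_l\ve^{l-3}+O(\ve^{l-2})$. Choosing $c_4,\dots,c_L$ in turn, with $L$ large, we make it $O(\lm^{-1/2})$. On the square of side $c\lm^{-1/4}$ about the critical point we then have $\mu S\equiv O(c^2)$. Hence
\[\|T_\lm[\Phi_{j,s},\chi]\|\gtrsim\mu^{-1/2}\lm^{-1/4}=\ve\lm^{-3/4},\]
and Proposition \ref{key}(b) gives $\alpha\le\frac34\beta+1$. \qed

\section{Remarks}

A simple counterexample to case (ii) of \cite{LL}, for $n\ge2$, is $b_1=0$ and $b_2=\dots=b_n=b$ with $b$ large. For $t=b^{-1/2}$ the matrix $R_t$ is close to a nontrivial projection, so the computation in Step 3 of Lemma \ref{alg} shows that (\ref{adm}) fails.

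We have not determined the exact range for each individual phase when $n\ge2$. For arbitrary $\vp$ in (ii) the corank is at most one, so $\alpha\le(n-1/2)\beta$ always suffices. If $\beta\le1$, Theorem \ref{t3} holds for all such $\vp$, because for $|s|\approx1$ the terms of degree three and higher can be absorbed in the amplitude. For larger $\beta$ one would need stable estimates for two-sided singularities of higher type, as discussed in \cite{GS2}; we do not prove these here.

For $n=1$, the example in Theorem \ref{t2}(c) shows that the hypothesis $\det A\neq0$ cannot be removed from part (b) when $\beta>28$. For $n\ge2$ we do not know whether the case $\rank A=n$ must be excluded from part (a).

\section{Proof of Theorem \ref{t3}}

The bound $\ell\le2n$ follows from Lemma \ref{stieltjes}(a) with $Q=\prod_l((q\pm2b_l)^2+1)$. To see that $\ell\ge2$, let $c_1$ be the minimum of $q^{-2\theta}((q+2b_1)^2+1)$ over $q>0$, and let the other $c_l$ vanish.

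Since $A=2(J+2B)$ is invertible, only $|s|\approx1$ matters, and a dilation reduces this to $s=\pm1/2$. We treat $s=1/2$; the other sign leads in the same way to $F_c(-q)$. We may take the amplitude $\chi(z)$ to be radial. With $Z_l=(z_l,z_{n+l})$, the phase is equivalent to $\psi(z)-\sum_lb_l|Z_l|^2+x^\Tr Jy$.

As in \cite{MS}, we superpose Gaussians. Fourier inversion in the variable $|z|^2/2$ and stationary phase give
\[\chi(z)e^{i\lm\psi(z)}=\lm^{1/2}\int e^{-i\lm q|z|^2/2}\bigl(e^{i\lm g(q)}\chi_\lm(q)+\rho_\lm(q)\bigr)\,dq,\qquad g'(q)=\tfrac12q^{-2\theta}.\]
Here $\|\rho_\lm\|_1=O(\lm^{-N})$. The amplitude $\chi_\lm$ is bounded in $C_c^\infty(0,\infty)$, and its support and leading term correspond to those of $\chi$ under $q=|z|^{-\beta-2}$.

On $\R^2$, the kernels $\frac\lm\pi L_k(\lm|z|^2)e^{-\lm|z|^2/2+i\lm x^\Tr Jy}$, $k\ge0$, define a complete family of mutually orthogonal projections $\Pi_k$; see \cite{Th}. By the generating function of the Laguerre polynomials $L_k$, for $\operatorname{Re}\zeta\ge0$ the kernel $e^{-\lm\zeta|z|^2/2+i\lm x^\Tr Jy}$ defines the operator
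\[\frac{2\pi}{\lm(\zeta+1)}\sum_k\Bigl(\frac{\zeta-1}{\zeta+1}\Bigr)^k\Pi_k .\]
Take $\zeta=i(q+2b_l)$ in the $l$th plane, so that $(\zeta-1)/(\zeta+1)=-e^{-2i\arctan(q+2b_l)}$. Up to a negligible error, the norm of our operator is then
\[(2\pi)^n\lm^{1/2-n}\sup_{k_1,\dots,k_n\ge0}\Bigl|\int e^{i\lm G_c(q)}\,\frac{\chi_\lm(q)\,dq}{\prod_l(1+i(q+2b_l))}\Bigr|,\]
where $c_l=4k_l/\lm$ and $G_c=g-\frac12\sum_lc_l\arctan(q+2b_l)$. Note that $G_c'=\frac12F_c$.

For large $|c|$, one integration by parts bounds the integral by $O(\lm^{-1})$. For bounded $c$, van der Corput's lemma and compactness give $O(\lm^{-1/(\ell+1)})$. Conversely, let $F_c$ have a zero of order $\ell$ at $q_0$. Localise near $q_0$ and take $k_l=\lfloor\lm c_l/4\rfloor$, absorbing the rounding error in the amplitude. The integral then has modulus $\approx\lm^{-1/(\ell+1)}$. Proposition \ref{key} gives the asserted range.

It remains to attain $\ell=2n$. Put $q=\delta^{-1}+x$ and $2b_l=-\delta^{-1}-x_l$, with $\delta>0$ small. We need $x_1<\dots<x_n$ and $c_l>0$ such that
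\[\sum_l\frac{c_l}{(x-x_l)^2+1}=(1+\delta x)^{-2\theta}+O(x^{2n}).\]
Let $Q=\prod_l((x-x_l)^2+1)$, let $P$ be the Taylor polynomial of degree $2n-1$ of $Q(x)(1+\delta x)^{-2\theta}$, and let $c_l$ be $2i$ times the residue of $P/Q$ at $x_l+i$. By partial fractions it suffices to make every $c_l$ positive.

For $\delta=0$ we have $P=Q-x^{2n}$, and $c_l$ takes the value
\[c_l^0=-\frac{(x_l+i)^{2n}}{\prod_{k\ne l}(x_l-x_k)(x_l-x_k+2i)}.\]
Write $\omega_l=\arg(c_l/c_l^0)$. Taking arguments, we see that $c_l>0$ provided
\begin{equation}\label{bethe}
2n\arctan x_l=\pi\Bigl(l-\frac{n+1}2\Bigr)+\sum_k\arctan\frac{x_l-x_k}2+\omega_l .
\end{equation}
With $\omega_l=0$ these are Bethe's equations for the ground state of the antiferromagnetic spin chain, and we solve them by a fixed point argument of the kind used in that setting by Griffiths \cite{Gr}. Consider the nonempty compact convex set
\[\Omega=\Bigl\{|x_l|\le\tan\frac{(n-1)\pi+1}{2n},\quad x_{l+1}-x_l\ge\frac1{2n}\Bigr\}.\]
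For small $\delta$, the $c_l$ do not vanish on $\Omega$, and the $\omega_l$ are continuous there with $|\omega_l|\le1$. The right side $Y_l$ of (\ref{bethe}) then satisfies $|Y_l|\le(n-1)\pi+1$ and $Y_{l+1}-Y_l\ge\pi-2>1$. So the map $(x_l)\mapsto(\tan(Y_l/2n))$ sends $\Omega$ into itself, and Brouwer's theorem provides a solution of (\ref{bethe}). \qed

\end{document}
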